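# Optimal shot overhead of interpolation-based coordinate descent with arbitrary frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpolation-based coordinate descent (ICD) trains a parameterized quantum circuit by reconstructing the cost function along one parameter at a time from noisy measurements. Optimal nodes for this reconstruction are known when the $r$ frequencies of the gate generator are equidistant and the measurement variance is constant. We remove both hypotheses. Suppose that $m$ nodes are used and that $m/(2r)$ tends to a limit larger than one. We prove that the worst-case shot overhead, relative to the equidistant case, is asymptotically equal to $m/(m-2r)$. This holds for the mean squared error and for the average variance of derivatives of every order. Randomly shifted volume sampling attains this value. Our main result is the matching lower bound, which holds for explicit generators, all real nodes and all shot allocations. In particular, $(4+o(1))r$ nodes are necessary and sufficient to guarantee overhead two. With only the $2r+1$ nodes of standard ICD, the best possible overhead can grow at least like $\log r/\log\log r$, and the best possible condition number can grow like $(r/\log r)^{1/4}$.

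## I. Introduction

Variational quantum algorithms prepare a state with a parameterized quantum circuit (PQC) and tune its parameters classically to minimize a measured expectation value. Typically, a parameter $x$ enters through a gate $e^{\mathrm iHx}$ with a Hermitian generator $H$. Once the other parameters are frozen and absorbed into a state $|\psi\rangle$ and an observable $M$, the cost function is [1, 2]

$$
f(x)=\langle\psi|e^{-\mathrm iHx}Me^{\mathrm iHx}|\psi\rangle=\sum_{\lambda\in\Lambda}c_\lambda e^{\mathrm i\lambda x}. \tag{1}
$$

Here $\Lambda=\{0,\pm\Omega_1,\dots,\pm\Omega_r\}$ is the set of differences of eigenvalues of $H$. The positive numbers $\Omega_k$ are the *frequencies*, and we write $n=2r+1$.

The interpolation-based coordinate descent (ICD) method of Lai, Hu, Ko, Wu and An [1] estimates $f$ from measurements at finitely many nodes and then minimizes the estimate. An update consumes two quantum resources, namely distinct circuits (nodes) and measurements (shots). This paper determines the asymptotic trade-off between them when $H$ is arbitrary.

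### A. Node selection methods

Three lines of work bear on this question.

*Structure optimization methods.* ICD unifies Rotosolve [3], sequential minimal optimization [4] and related optimizers. The main theorems of [1] assume $\Omega_k=k$ and a constant measurement variance. They show that $n$ equidistant nodes minimize the mean squared error (MSE), the condition number and the average variance of derivatives. For other frequencies, [1] chooses $n$ nodes by numerical minimization, with no guarantee on the resulting value.

Mandell et al. [5] extended the optimality of equidistant nodes to $m\ge n$ nodes under the same two assumptions. In that setting the number of nodes is irrelevant at a fixed shot budget. For non-equidistant frequencies, they observed empirically that additional nodes help. Parameter shift rules for general generators [2, 6, 7] address a different task, the estimation of a derivative at a single point.

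*Optimal experimental design.* Volume sampling selects $m$ measurements for an $n$-dimensional linear model while losing a factor $m/(m-n+1)$ in variance [8, 9]. This factor is the integrality gap of general A-optimal design [10, Theorem C.3]. The example in [10], however, has a fractional optimum supported on only $n$ points, so its gap disappears when shots can be allocated freely. In ICD the allocation is free, the measurement vectors must be Fourier vectors, and every real number is an available node.

*Exponential bases.* Kozma, Nitzan and Olevskii [11] constructed a set with no Riesz basis of exponentials. Wan [12] and Ortega-Cerdà [13] proved that disks and triangles have none either. Huang [14] obtained upper and lower bounds on the sampling density needed for a prescribed ratio of frame bounds. These results concern extreme singular values. They do not determine the MSE, which can stay bounded while the condition number diverges (see Section IV C).

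| | Frequencies | Variance | Nodes | Shot overhead |
|---|---|---|---|---|
| Lai et al. [1] | Equidistant | Constant | $2r+1$ | $1$, optimal |
| Lai et al. [1] | Arbitrary | Constant | $2r+1$ | Minimized numerically |
| Mandell et al. [5] | Equidistant | Constant | $m\ge 2r+1$ | $1$, optimal |
| This work | Arbitrary | True variance | $m\sim 2\tau r$, $\tau>1$ | Worst case tends to $\tau/(\tau-1)$ |
| This work | Arbitrary | True variance | $2r+1$ | Worst case is unbounded |

**Table I.** Guarantees for the reconstruction step of ICD. The overhead is defined in Eq. (5).

### B. Overview of the argument

When the rows of a design matrix are independent and identically distributed, a leave-one-out argument gives a sharp lower bound on the least-squares variance, as shown by Mourtada [15]. Our difficulty is that nothing is random: the frequencies are fixed, and the nodes are optimized for them.

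We obtain independence from a symmetry. Translating all of $\Lambda$ does not change the Gram matrix of any set of nodes, a fact also exploited in [11, 12, 14]. Suppose that $\Lambda$ consists of the integers in a long window that are divisible by at least one of $\ell$ primes. By the Chinese remainder theorem, a single random translation moves these $\ell$ arithmetic progressions independently. We then leave out one progression at a time. A preconditioned Cauchy–Schwarz inequality handles clustered nodes and unequal shot counts with no loss in the leading constant.

### C. Contribution

1. We determine the worst-case optimal overhead, including its leading constant, for the MSE and for derivatives of every order (Theorem 1). In the Gaussian noise model of [1], the lower bound also holds for adaptive nodes and arbitrary estimators (Theorem 2). The upper bound uses the known volume sampling identity of [8, 9].

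2. We show that with $2r+1$ nodes, none of the three optimal values in [1] extends to general frequencies, even up to a constant factor. For the condition number the loss is polynomial, already for a weighted sum of single-qubit Pauli operators (Theorem 3).

3. We remove the constant variance assumption by a random shift of the nodes (Lemma 1). In particular, for equidistant frequencies the nodes of [1] are exactly minimax optimal under the true shot noise.

The lower bound in Theorem 1 is asymptotic and converges slowly. At $m=2r+1$, our upper and lower bounds do not match. We return to these points in Section V.

### D. Organization

Section II formulates the problem. Section III gives the sampling method and its error, and Section IV states the main theorems. Section V lists open questions. The proofs are in Appendices A–D.

### E. Notations

We write $\dagger$ for the conjugate transpose, $\|\cdot\|_F$ for the Frobenius norm, $\kappa_2$ for the spectral condition number and $\preceq$ for the positive semidefinite order. Sums and differences of sets are taken elementwise. Logarithms are natural unless a base is shown, and $0^0=1$.

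## II. Restating the problem

### A. Observation I: the variance is a trigonometric polynomial

One shot at $x$ has mean $f(x)$ and variance

$$
\sigma^2(x)=\langle\psi|e^{-\mathrm iHx}M^2e^{\mathrm iHx}|\psi\rangle-f(x)^2. \tag{2}
$$

Applying Eq. (1) to $M$ and to $M^2$ shows that $\sigma^2$ is a trigonometric polynomial with exponents in $\Lambda-\Lambda$. Its constant term, denoted by $\bar\sigma^2$, is its mean value. We assume that $\bar\sigma^2>0$ and that different shots are independent.

### B. Observation II: the errors depend on a Gram matrix

A *design* $\xi$ consists of nodes $x_1,\dots,x_m\in\mathbb R$ and weights $w_j\ge0$ with $\sum_jw_j=1$. Out of $N$ shots in total, $Nw_j$ are taken at $x_j$, and their sample mean is $y_j$. We ignore rounding, since our lower bounds allow all real weights and our algorithm uses $w_j=1/m$.

Put $\mathbf e(x)=(e^{-\mathrm i\lambda x})_{\lambda\in\Lambda}$, so that $f(x)=\mathbf e(x)^\dagger\mathbf c$. The Gram matrix and the least-squares estimator are

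$$
G=\sum_{j=1}^m w_j\mathbf e(x_j)\mathbf e(x_j)^\dagger,\qquad \hat{\mathbf c}=G^{-1}\sum_{j=1}^m w_jy_j\mathbf e(x_j). \tag{3}
$$

The design is *admissible* if $G$ is invertible. The estimator is then unbiased, and for $m=n$ it is the interpolant of [1].

Let $\hat f$ be the polynomial with coefficients $\hat{\mathbf c}$. The average variance of its $d$-th derivative is

$$
h^{(d)}=\operatorname E\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|\hat f^{(d)}-f^{(d)}|^2\,\mathrm dx=\sum_{\lambda\in\Lambda}\lambda^{2d}\operatorname E|\hat c_\lambda-c_\lambda|^2. \tag{4}
$$

The MSE of the real Fourier coefficients used in [1] equals $2h^{(0)}$. We define

$$
R_d=\frac{N\,h^{(d)}}{\bar\sigma^2\sum_\lambda\lambda^{2d}},\qquad \rho_d(\xi)=\frac{\sum_\lambda\lambda^{2d}(G^{-1})_{\lambda\lambda}}{\sum_\lambda\lambda^{2d}}. \tag{5}
$$

Under constant variance, $R_d=\rho_d(\xi)$. Since $G$ has unit diagonal, $\rho_d(\xi)\ge1$. Equidistant frequencies with equidistant nodes give $G=I$ and hence equality. Because $h^{(d)}$ is proportional to $1/N$, the number $R_d$ is the factor by which the shot budget must grow to match this ideal case. We call it the *shot overhead*.

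### C. Reformulated problem

A *scheme* is a deterministic or random admissible design. It may depend on $H$, but not on $(\psi,M)$, which changes from one ICD iteration to the next.

**Problem 1 (Worst-case shot overhead).** *For $r\ge1$, $m\ge2r+1$ and $d\ge0$, determine*

$$
R_d^*(r,m)=\sup_H\ \inf_{\text{schemes with }m\text{ nodes}}\ \sup_{\psi,M}\ R_d ,
$$

*where $H$ ranges over nonscalar Hermitian matrices with at most $r$ frequencies.*

## III. ICD with oversampled random nodes

### A. Random shifts

Fix a probability measure $\eta$ on $\mathbb R$ that has a density and satisfies

$$
\int e^{\mathrm i\omega x}\,\mathrm d\eta(x)=0\qquad\text{for all }\omega\in(\Lambda-\Lambda)\setminus\{0\}. \tag{6}
$$

For integer frequencies, take the uniform distribution on $[0,2\pi)$. In general, let $\gamma$ be the smallest gap in $\Lambda$ and take the density $(1-\cos\gamma x)/(\pi\gamma x^2)$, whose characteristic function is $\max\{0,1-|\omega|/\gamma\}$.

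**Lemma 1 (Removal of the constant variance assumption).** *Let $d\ge0$, and let the noise have the true variance (2).*

1. *If all nodes of an admissible design $\xi$ are shifted by a common $s\sim\eta$, then $R_d=\rho_d(\xi)$ for every $(\psi,M)$. If $G=I$, this holds without any shift.*
2. *For any scheme and any $(\psi,M)$, the supremum of $R_d$ over the instances $(e^{\mathrm iHs}\psi,M)$, $s\in\mathbb R$, is at least $\operatorname E\rho_d(\xi)$.*

*Consequently, $R_d^*(r,m)=\sup_H\inf_\xi\rho_d(\xi)$.*

### B. The algorithm

The nodes are drawn by volume sampling [8, 9]. Step 1 below is the sequential determinantal sampler of [16], and its combination with Step 2 is taken from [9].

> **Algorithm 1: One ICD update for arbitrary frequencies**
>
> **Input:** the set $\Lambda$, a number of nodes $m\ge n$, and a shot budget $N$ divisible by $m$.
>
> 1. For $j=1,\dots,n$, draw $x\sim\eta$ and accept it as $x_j$ with probability $\frac1n\operatorname{dist}^2\big(\mathbf e(x),\operatorname{span}\{\mathbf e(x_1),\dots,\mathbf e(x_{j-1})\}\big)$. Repeat until a point is accepted.
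> 2. Draw $x_{n+1},\dots,x_m$ independently from $\eta$.
> 3. Draw $s\sim\eta$ and add it to every node.
> 4. Take $N/m$ shots at each node and compute $\hat{\mathbf c}$ from Eq. (3).
> 5. Update the parameter by minimizing $\hat f$ classically.

**Lemma 2 (Overhead of Algorithm 1).** *For every generator with $r$ frequencies, every $(\psi,M)$ and every $d\ge0$, Algorithm 1 has*

$$
R_d=\frac{m}{m-2r}.
$$

Both lemmas are proved in Appendix A. Step 1 is classical and uses $n\sum_{j=1}^n1/j$ proposals on average. Steps 1 and 2 may also be performed once per generator. With a fresh shift in each iteration, the overhead is then $\rho_d$ of the stored design, which can be computed before any measurement.

## IV. Optimal overhead for arbitrary frequencies

### A. Mean squared error and average variance of derivatives

Algorithm 1 neither optimizes the nodes nor varies the shot counts. Our main theorem shows that, in the worst case, doing so brings no asymptotic gain. Put

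$$
\delta_n=\frac{30\log\log n}{\log n}.
$$

**Theorem 1 (Optimal shot overhead).** *There is an absolute constant $r_0$ such that the following holds for all $r\ge r_0$, with $n=2r+1$. For every integer $D\ge1$, there is an explicit generator with integer eigenvalues and at most $r$ frequencies for which every admissible design with $m\ge n$ nodes satisfies*

$$
\rho_d(\xi)\ge(1-\delta_n)\frac{m}{m-n+\delta_nn},\qquad d=0,1,\dots,D. \tag{7}
$$

*Hence, for all $d\ge0$ and $m\ge n$,*

$$
(1-\delta_n)\frac{m}{m-n+\delta_nn}\ \le\ R_d^*(r,m)\ \le\ \frac{m}{m-2r}. \tag{8}
$$

The proof is in Appendix B. The ratio of the two bounds in Eq. (8) tends to one whenever $r\to\infty$ and $(m-n)/(\delta_nn)\to\infty$. Three consequences follow directly, each uniformly in $d$.

1. If $m/(2r)\to\tau\in(1,\infty)$, then $R_d^*(r,m)\to\tau/(\tau-1)$.
2. For fixed $R>1$, the least number of nodes that guarantees overhead at most $R$ is $\big(\frac{2R}{R-1}+o(1)\big)r$. For $R=2$, this is $(4+o(1))r$.
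3. For the node count of standard ICD, $R_d^*(r,2r+1)\ge\delta_n^{-1}-1\to\infty$.

Thus the node optimization of [1] has no constant-factor guarantee relative to the equidistant value, even when it is solved globally. This also proves that oversampling can be necessary for non-equidistant frequencies, in agreement with the observations of [5].

### B. Adaptive nodes and arbitrary estimators

One might try to choose later nodes from earlier outcomes, or to replace least squares by a biased estimator. In the Gaussian model of [1], neither improves the minimax error.

**Theorem 2 (Adaptivity does not help).** *Let $f$ range over all real trigonometric polynomials with exponents in $\Lambda$. Suppose that a shot at $x$ returns $f(x)$ plus independent $\mathcal N(0,\sigma^2)$ noise. Consider any randomized adaptive procedure that takes $N$ shots at no more than $m$ distinct nodes, where $m\ge|\Lambda|$, and outputs any estimate $\hat{\mathbf c}$. Then, with $\bar\sigma^2=\sigma^2$,*

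$$
\sup_fR_d\ge\inf_\xi\rho_d(\xi),
$$

*where the infimum is over admissible designs with $m$ nodes. In particular, the bound (7) applies to all such procedures.*

The proof is in Appendix C.

### C. Condition number

The remaining criterion of [1] is the condition number of the $n\times n$ interpolation matrix $A_{\mathbf x}$, whose $j$-th row is

$$
\big(1/\sqrt2,\ \cos\Omega_1x_j,\ \sin\Omega_1x_j,\ \dots,\ \cos\Omega_rx_j,\ \sin\Omega_rx_j\big).
$$

For equidistant frequencies its minimum is $1$. Deleting one arithmetic progression of frequencies can make the minimum polynomially large.

**Theorem 3 (Polynomial condition number).** *Let $a\ge2$ and $b>a$ be integers, and put $k=2a$ and $q=2b-1$. Let $H$ have the eigenvalues $u+kv$ for integers $0\le u<a$ and $0\le v<b$. Then $n=(k-1)q$, and*

$$
\Big[(k-1)\Big(1-\frac kq\Big)\Big]^{\frac{q-k}{2(q+k)}}\ \le\ \inf_{\mathbf x\in\mathbb R^n}\kappa_2(A_{\mathbf x})\ \le\ \sqrt k. \tag{9}
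$$

*If $q\ge k\log_2k$, the infimum is at least $\sqrt k/4$. If in addition $q=O(k\log k)$, it is of order $(r/\log r)^{1/4}$.*

The proof is in Appendix D. When $a$ and $b$ are powers of two, such a generator is given, up to an additive constant, by

$$
H=\sum_{0\le j\le\log_2(ab),\ j\ne\log_2a}2^{j-1}Z_j ,
$$

where $Z_j$ is the Pauli $Z$ operator on qubit $j$. The nodes giving the upper bound in Eq. (9) have $\rho_0=2-2/k$. A diverging condition number therefore does not force a diverging MSE, and Theorem 1 needs its own construction.

## V. Discussion

We have determined the asymptotic worst-case cost of the ICD reconstruction step for arbitrary generators under the true shot variance. Doubling the number of nodes keeps the shot overhead within a factor of two for every generator, and no choice of nodes or shot counts improves this guarantee asymptotically. The results concern a single reconstruction and do not address convergence of the full optimization or barren plateaus. Two questions remain open.

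*Exactly $2r+1$ nodes.* Theorem 1 places the worst-case overhead between a multiple of $\log r/\log\log r$ and $2r+1$. Our argument moves $\ell$ progressions independently, which requires a window longer than the product of $\ell$ primes. A polynomial lower bound would need a different idea.

*Generators of moderate size.* The generators in Theorem 1 are arithmetic constructions, and Eq. (7) is informative only for extremely large $r$. Lemmas 1 and 2 hold for every $r$, but optimized nodes may do better for a particular ansatz. It would be useful to know the optimal overhead for families such as weighted MaxCut Hamiltonians.

## Appendix A: Proofs for the sampling method

### 1. Proof of Lemma 1

For a fixed design, Eq. (3) and the independence of the shots give

$$
\operatorname E|\hat c_\lambda-c_\lambda|^2=\frac1N\sum_ja_{\lambda j}\,\sigma^2(x_j),\qquad a_{\lambda j}=w_j\big|(G^{-1}\mathbf e(x_j))_\lambda\big|^2. \tag{A1}
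$$

Moreover, $\sum_ja_{\lambda j}=(G^{-1}GG^{-1})_{\lambda\lambda}=(G^{-1})_{\lambda\lambda}$.

Shifting all nodes by $s$ multiplies every $\mathbf e(x_j)$ by the same diagonal unitary and conjugates $G$ by it. Hence the numbers $a_{\lambda j}$ do not change. By Observation I and Eq. (6), $\int\sigma^2(x_j+s)\,\mathrm d\eta(s)=\bar\sigma^2$. Averaging Eq. (A1) over $s$ therefore gives $R_d=\rho_d(\xi)$.

If $G=I$, then $a_{\lambda j}=w_j$, and $\sum_jw_je^{\mathrm i\omega x_j}=0$ for every nonzero $\omega\in\Lambda-\Lambda$. Thus $\sum_jw_j\sigma^2(x_j)=\bar\sigma^2$ without a shift. This proves part 1.

Replacing $\psi$ by $e^{\mathrm iHs}\psi$ replaces $\sigma^2(x)$ by $\sigma^2(x+s)$ and preserves $\bar\sigma^2$. By Eq. (A1) and Tonelli's theorem, the average of $R_d$ over these instances, with $s\sim\eta$, is $\operatorname E\rho_d(\xi)$. The supremum is at least this average, which proves part 2. The two parts give the two inequalities in the formula for $R_d^*$. ∎

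### 2. Proof of Lemma 2

We include the volume sampling computation of [8, 9] for completeness. Equation (6) says that $\int\mathbf e\mathbf e^\dagger\mathrm d\eta=I$. The squared distance in Step 1 therefore has mean $n-j+1$. Multiplying the conditional densities shows that $(x_1,\dots,x_n)$ has density $|\det[\mathbf e(x_1),\dots,\mathbf e(x_n)]|^2/n!$ with respect to $\eta^{\otimes n}$.

Put $\Phi=\sum_{j=1}^m\mathbf e(x_j)\mathbf e(x_j)^\dagger=mG$ and $(m)_k=m!/(m-k)!$. A uniformly random permutation of the nodes does not affect $\Phi$. After such a permutation, the Cauchy–Binet formula shows that the nodes from Steps 1 and 2 have density $\det\Phi/(m)_n$ with respect to $\eta^{\otimes m}$. In particular, $\int\det\Phi\,\mathrm d\eta^{\otimes m}=(m)_n$.

The same computation with the coordinate $\lambda$ deleted shows that the corresponding principal minor of $\Phi$ has integral $(m)_{n-1}$. The real-analytic function $\det\Phi$ is not identically zero, so it is nonzero almost everywhere. Cramer's rule now gives

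$$
\operatorname E(G^{-1})_{\lambda\lambda}=m\,\frac{(m)_{n-1}}{(m)_n}=\frac m{m-2r}\qquad\text{for every }\lambda\in\Lambda .
$$

Part 1 of Lemma 1 completes the proof. ∎

## Appendix B: Proof of the optimal overhead

### 1. A lower bound for unions of progressions

Let $p_1,\dots,p_\ell$ be distinct primes with product $P$. Let $\mathcal A$ be the set of integers divisible by at least one of them. Put

$$
\alpha=1-\prod_{i=1}^\ell\Big(1-\frac1{p_i}\Big),\qquad \beta=\prod_{i=1}^\ell\Big(1+\frac1{p_i}\Big)-1 .
$$

**Lemma 3.** *Let $W\subset\mathbb Z$ be a nonempty finite set that meets all residue classes modulo $P$ equally often, and put $\nu=|W|(1-\alpha/\beta)$. Suppose that $\Lambda_0\subset\Lambda$ contains $\mathcal A\cap(W+t)$ for $t=0,\dots,P-1$. Then every admissible design with $m$ nodes satisfies $m>\nu$ and*

$$
X:=\sum_{\lambda\in\Lambda_0}(G^{-1})_{\lambda\lambda}\ \ge\ \frac{\nu^2}{\beta|W|}\cdot\frac m{m-\nu}. \tag{B1}
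$$

*Proof.* For each integer $\mu$, define the unit vector $v_\mu=(\sqrt{w_j}\,e^{\mathrm i\mu x_j})_{j=1}^m\in\mathbb C^m$. Then $G_{\lambda\mu}=v_\lambda^\dagger v_\mu$. The vectors indexed by $\Lambda$ are therefore linearly independent, and

$$
(G^{-1})_{\lambda\lambda}=\operatorname{dist}^{-2}\big(v_\lambda,\operatorname{span}\{v_\mu:\mu\in\Lambda\setminus\{\lambda\}\}\big). \tag{B2}
$$

Also, $v_{\mu+t}=U^tv_\mu$ for the unitary matrix $U=\operatorname{diag}(e^{\mathrm ix_j})$.

*Step 1: a random translation.* Let $t$ be uniform on $\{0,\dots,P-1\}$. All expectations in this proof are over $t$. Define

$$
B_i=\{\mu\in W:p_i\mid\mu+t\},\qquad\Gamma=B_1\cup\dots\cup B_\ell .
$$

The set $B_i$ depends only on $t\bmod p_i$. By the Chinese remainder theorem, $B_1,\dots,B_\ell$ are independent, and each $\mu\in W$ belongs to $B_i$ with probability $1/p_i$.

Since $\Gamma+t\subset\Lambda_0$, the vectors $(v_\mu)_{\mu\in\Gamma}$ are linearly independent. Let $(u_\mu)_{\mu\in\Gamma}$ be the dual basis in their span, so that $u_\mu^\dagger v_{\mu'}=\delta_{\mu\mu'}$. The number $\|u_\mu\|^{-1}$ is the distance from $v_\mu$ to the span of the other vectors indexed by $\Gamma$. Applying $U^t$ preserves this distance, and enlarging the index set from $\Gamma+t$ to $\Lambda$ cannot increase it. By Eq. (B2),

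$$
\sum_{\mu\in\Gamma}\|u_\mu\|^2\le X\qquad\text{for every }t. \tag{B3}
$$

*Step 2: leaving out progressions.* For $J\subset\{1,\dots,\ell\}$, let $Q_J$ be the orthogonal projection of $\mathbb C^m$ onto

$$
\Big\{v_\mu:\mu\in\bigcup_{i\notin J}B_i\Big\}^{\perp}.
$$

It is independent of $(B_i)_{i\in J}$, and $Q_\emptyset\preceq Q_J$. Linear independence and the assumption on $W$ give

$$
\operatorname{tr}Q_J=m-|W|+|W|\prod_{i\notin J}(1-1/p_i).
$$

Put $\pi_J=\prod_{i\in J}1/p_i$. Expanding the products that define $\alpha$ and $\beta$ yields

$$
\sum_{J\ne\emptyset}\pi_J=\beta,\qquad\sum_{J\ne\emptyset}\pi_J\prod_{i\notin J}(1-1/p_i)=\alpha .
$$

In particular, $\nu\ge0$. The deterministic matrix

$$
\bar Q=\frac1\beta\sum_{J\ne\emptyset}\pi_J\operatorname EQ_J
$$

satisfies $\operatorname{tr}\bar Q=m-\nu$ and $\operatorname EQ_\emptyset\preceq\bar Q$. It is positive definite because $Q_{\{1,\dots,\ell\}}=I$, and so $m>\nu$.

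Set $Y=\bar Q^{-1/2}$. We bound the quantity

$$
\Delta=\operatorname E\operatorname{tr}\big(Y(I-Q_\emptyset)\big)
$$

from both sides.

*Step 3: lower bound on $\Delta$.* The function $g(z)=z^{-1/2}-z^{1/2}$ is convex on $(0,\infty)$. Jensen's inequality, applied to the eigenvalues of $\bar Q$, gives

$$
\Delta\ge\operatorname{tr}\big(Y(I-\bar Q)\big)=\operatorname{tr}g(\bar Q)\ge m\,g\Big(1-\frac\nu m\Big)=\nu\sqrt{\frac m{m-\nu}}. \tag{B4}
$$

*Step 4: upper bound on $\Delta$.* For $\mu\in W$, let $J(\mu)=\{i:\mu\in B_i\}$. If $\mu\in\Gamma$, then $J(\mu)\ne\emptyset$ and $\mu\notin\bigcup_{i\notin J(\mu)}B_i$. Hence $Q_{J(\mu)}u_\mu=u_\mu$. Since $I-Q_\emptyset=\sum_{\mu\in\Gamma}v_\mu u_\mu^\dagger$, we obtain

$$
\Delta=\operatorname E\sum_{\mu\in\Gamma}u_\mu^\dagger Q_{J(\mu)}Yv_\mu .
$$

The Cauchy–Schwarz inequality and Eq. (B3) give

$$
\Delta^2\le X\operatorname E\sum_{\mu\in\Gamma}\|Q_{J(\mu)}Yv_\mu\|^2\le X\sum_{\mu\in W}\sum_{J\ne\emptyset}\operatorname E\Big[\mathbf 1_{\{J\subset J(\mu)\}}\,v_\mu^\dagger YQ_JYv_\mu\Big].
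$$

The event $J\subset J(\mu)$ has probability $\pi_J$ and is independent of $Q_J$. Therefore

$$
\Delta^2\le X\beta\sum_{\mu\in W}v_\mu^\dagger Y\bar QYv_\mu=X\beta|W|. \tag{B5}
$$

Combining Eqs. (B4) and (B5) proves the lemma. ∎

### 2. Construction of the generator

We next realize the set required by Lemma 3 inside the full difference set of a spectrum, with few additional elements.

**Lemma 4.** *Let $\ell$ be odd, and let $L\ge2$ and $K\ge1$ be integers. Let $S_0$ consist of the integers in $[0,P)$ that are divisible by at least $(\ell+1)/2$ of the primes $p_i$. Put*

$$
S_1=S_0-P\{0,\dots,L-1\},\qquad S_2=S_0+PK+PL\{0,\dots,L-1\},
$$

*and let $H$ have spectrum $S_1\cup S_2$. Then $\Lambda$ contains*

$$
\Lambda_0=\{\mu\in\mathcal A:PK\le|\mu|\le P(K+L^2-1)\}.
$$

*Moreover, $|\Lambda|\le2\alpha P(L^2+4L)$, and $|\lambda|<P(K+L^2)$ for all $\lambda\in\Lambda$.*

*Proof.* Any two majorities of the primes intersect. Hence $S_0-S_0\subset\mathcal A\cap(-P,P)$, and $|S_0-S_0|\le2\alpha P$.

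Conversely, let $\mu\in\mathcal A$, say $p_i\mid\mu$. Split the other indices into sets $J$ and $J'$ of size $(\ell-1)/2$. Choose $u\in[0,P)$ with $u\equiv0\pmod{p_j}$ for $j\in J\cup\{i\}$ and $u\equiv\mu\pmod{p_j}$ for $j\in J'$. Choose $u'\in[0,P)$ with $u'\equiv u-\mu\pmod P$. Then $u,u'\in S_0$, and $\mu=u-u'+Ph$ for some integer $h$.

If $PK\le\mu\le P(K+L^2-1)$, then $|u-u'|<P$ forces $K\le h\le K+L^2-1$. Since

$$
S_2-S_1=(S_0-S_0)+P\{K,\dots,K+L^2-1\},
$$

we have $\mu\in S_2-S_1$. By symmetry, $\Lambda_0\subset\Lambda$.

The set $S_2-S_1$ lies in $\mathcal A\cap\big(P(K-1),P(K+L^2)\big)$, so it has at most $\alpha P(L^2+1)$ elements. Each of $S_1-S_1$ and $S_2-S_2$ lies in $(-PL^2,PL^2)$ and has at most $2\alpha P(2L-1)$ elements. This gives the bound on $|\lambda|$, and

$$
|\Lambda|\le2\alpha P(L^2+1)+4\alpha P(2L-1)\le2\alpha P(L^2+4L).\qquad∎
$$

### 3. Proof of Theorem 1

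*Choice of parameters.* Let $\ell$ be the largest odd integer not exceeding $\log n/(2\log\log n)$. For large $n$, we have $14/\ell\le\delta_n<1$, and the prime number theorem provides at least $\ell$ primes in $(\ell^2,2\ell^2]$. Take the smallest $\ell$ of them, and put $\theta=\sum_i1/p_i$. Then

$$
\frac1{2\ell}\le\theta\le\frac1\ell,\qquad\alpha\le\theta,\qquad P\le(2\ell^2)^\ell\le2^{-\ell}(\log n)^{2\ell}\le2^{-\ell}n .
$$

Let $L$ be the largest integer with $2\theta P(L^2+4L)\le n$. We have $L\ge\ell$, because

$$
2\theta P(\ell^2+4\ell)\le2(\ell+4)2^{-\ell}n\le n .
$$

Put $K=2D\ell L^2$, and take the generator of Lemma 4. It has $|\Lambda|\le n$, and hence at most $r$ frequencies.

Let $W$ be the set of integers in

$$
\big[PK,\ P(K+L^2-2)\big)\ \cup\ \big[-P(K+L^2-1),\ -P(K+1)\big).
$$

This set consists of full periods modulo $P$. For $0\le t<P$, every element of $W+t$ has absolute value between $PK$ and $P(K+L^2-1)$. Thus Lemma 3 applies with the set $\Lambda_0$ of Lemma 4.

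*Estimates of the constants.* Put $n_0=\theta|W|=2\theta P(L^2-2)$. The maximality of $L$ gives $n<2\theta P(L^2+6L+5)$, so

$$
\frac{n_0}n\ge\frac{L^2-2}{L^2+6L+5}\ge1-\frac6L\ge1-\frac6\ell. \tag{B6}
$$

Next, $\beta\le e^\theta-1\le\theta/(1-1/\ell)$. The difference $\beta-\alpha$ is twice the sum of the elementary symmetric polynomials of positive even degree in the numbers $1/p_i$. Keeping only degree two, and using $\sum_ip_i^{-2}\le\theta/\ell^2\le2\theta^2/\ell$, we get

$$
\beta-\alpha\ge\theta^2-\sum_ip_i^{-2}\ge\theta^2(1-2/\ell).
$$

Consequently,

$$
\beta|W|\le\frac{n_0}{1-1/\ell},\qquad\nu\ge\Big(1-\frac3\ell\Big)n_0\ge\Big(1-\frac9\ell\Big)n .
$$

Substituting these estimates and Eq. (B6) into Eq. (B1) gives

$$
X\ge\Big(1-\frac7\ell\Big)n_0\,\frac m{m-\nu}\ge\Big(1-\frac{13}\ell\Big)n\,\frac m{m-n+9n/\ell}. \tag{B7}
$$

*Derivative weights.* All elements of $\Lambda_0$ have absolute value at least $PK$, and all elements of $\Lambda$ have absolute value below $P(K+L^2)$. For $0\le d\le D$, Bernoulli's inequality gives

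$$
\rho_d(\xi)\ge\Big(\frac K{K+L^2}\Big)^{2d}\frac X{|\Lambda|}\ge\Big(1-\frac1\ell\Big)\frac Xn\ge\Big(1-\frac{14}\ell\Big)\frac m{m-n+9n/\ell}.
$$

Since $14/\ell\le\delta_n$, this proves Eq. (7). The threshold on $n$ does not depend on $D$ or $m$.

The lower bound in Eq. (8) follows from Lemma 1 by taking $D\ge d$. The upper bound follows from Lemma 2, since $m/(m-2r')\le m/(m-2r)$ for $r'\le r$. ∎

## Appendix C: Proof of Theorem 2

Write the coefficients of a real polynomial as $\mathbf c=C\mathbf z$ with $\mathbf z\in\mathbb R^n$, where $C$ is the unitary change of basis from $1,\sqrt2\cos\Omega_kx,\sqrt2\sin\Omega_kx$ to exponentials. For $\varepsilon>0$, give $\mathbf z$ the prior $\mathcal N\big(0,\frac{\sigma^2}{N\varepsilon}I\big)$.

Given the past observations, the rule for choosing the next node does not depend on $\mathbf z$, so it cancels from Bayes' formula. The posterior is therefore Gaussian. The posterior covariance of $\mathbf c$ is $\frac{\sigma^2}N(G+\varepsilon I)^{-1}$, where $G$ is the Gram matrix of the realized design.

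Let $\mathcal G$ be the closure of the set of Gram matrices of designs with $m$ nodes. It is compact. Define

$$
\phi_\varepsilon(G)=\sum_\lambda\lambda^{2d}\big((G+\varepsilon I)^{-1}\big)_{\lambda\lambda}.
$$

The posterior mean minimizes quadratic loss, and the maximum risk is at least the Bayes risk. Hence

$$
\sup_fh^{(d)}\ge\frac{\sigma^2}N\min_{G\in\mathcal G}\phi_\varepsilon(G)\qquad\text{for every }\varepsilon>0 .
$$

Choose $\varepsilon_k\downarrow0$ and minimizers $G_k$ converging to some $G_\infty\in\mathcal G$. For fixed $\varepsilon$ and large $k$, we have $\phi_{\varepsilon_k}(G_k)\ge\phi_\varepsilon(G_k)$, and the right side tends to $\phi_\varepsilon(G_\infty)$. Thus

$$
\sup_fh^{(d)}\ge\frac{\sigma^2}N\sup_{\varepsilon>0}\phi_\varepsilon(G_\infty).
$$

Suppose that $G_\infty$ is singular. Since $(G_\infty)_{00}=1$, a nonzero null vector has a nonzero entry at some $\lambda\ne0$. The supremum is then infinite.

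Otherwise, $G_\infty$ is a limit of Gram matrices of admissible designs. By continuity of the inverse, the supremum is at least $\inf_\xi\rho_d(\xi)\sum_\lambda\lambda^{2d}$. The claim follows from Eq. (5). ∎

## Appendix D: Proof of Theorem 3

The difference set is $\Lambda=\{u+kv:|u|<a,\ |v|<b\}$. Its translate by $aq$ is

$$
\Gamma=\{\mu\in\mathbb Z:0<\mu<kq,\ k\nmid\mu\},
$$

which has $(k-1)q$ elements. Let $V=(e^{\mathrm i\mu x_j})$, with rows $\mu\in\Gamma$ and columns $j=1,\dots,n$. Up to a scalar and unitary factors, $V$ is the transpose of $A_{\mathbf x}$. Hence $\kappa:=\kappa_2(V)=\kappa_2(A_{\mathbf x})$.

### 1. Lower bound

Assume that $V$ is invertible. As in [11, 12], we compare many translates of the frequency set.

For $\mu\in\mathbb Z$, let $(T_{\mu\lambda})_{\lambda\in\Gamma}$ be the row vector $(e^{\mathrm i\mu x_j})_jV^{-1}$. Write $T[E,F]$ for the submatrix with rows in $E$ and columns in $F$. With $U=\operatorname{diag}(e^{\mathrm ix_j})$, we have

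$$
T[\Gamma+t,\Gamma]=VU^tV^{-1}.
$$

This matrix has spectral norm at most $\kappa$ and determinant of modulus one. Its rows indexed by $\Gamma\cap(\Gamma+t)$ are coordinate vectors. Expanding along them shows that

$$
T_t:=T[(\Gamma+t)\setminus\Gamma,\ \Gamma\setminus(\Gamma+t)]
$$

also has norm at most $\kappa$ and determinant of modulus one.

For $1\le t<k$, put $E=\{k,2k,\dots,qk\}$ and $F_t=\{t,t+k,\dots,t+(q-1)k\}$. Then

$$
(\Gamma+t)\setminus\Gamma=E\cup\{kq+1,\dots,kq+t-1\},\qquad\Gamma\setminus(\Gamma+t)=F_t\cup\{1,\dots,t-1\}.
$$

Thus $T_t$ has order $q+t-1$, and $T[E,F_t]$ is obtained from it by deleting $t-1$ rows and $t-1$ columns. Let $s_1\ge s_2\ge\cdots$ denote singular values. Interlacing gives

$$
\prod_{j=1}^{q-t+1}s_j(T[E,F_t])\ge\prod_{j=1}^{q-t+1}s_{j+2(t-1)}(T_t)\ge\kappa^{-2(t-1)}.
$$

By the inequality of arithmetic and geometric means,

$$
\|T[E,F_t]\|_F^2\ge(q-t+1)\,\kappa^{-4(t-1)/(q-t+1)}\ge(q-k)\,\kappa^{-4k/(q-k)}.
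$$

The sets $F_1,\dots,F_{k-1}$ partition $\Gamma$. Since $E\subset\Gamma+1$, the matrix $T[E,\Gamma]$ has norm at most $\kappa$, and it has $q$ rows. Summing over $t$, we obtain

$$
q\kappa^2\ge\|T[E,\Gamma]\|_F^2\ge(k-1)(q-k)\,\kappa^{-4k/(q-k)}.
$$

Solving for $\kappa$ gives the lower bound in Eq. (9).

Now let $q\ge k\log_2k$. Since $k\ge4$, the number $y=(k-1)(1-k/q)$ lies in $[k/4,k]$. Therefore

$$
\kappa\ge y^{1/2}\,y^{-k/(q+k)}\ge\frac{\sqrt k}2\,k^{-1/\log_2k}=\frac{\sqrt k}4 .
$$

### 2. Upper bound

Take the nodes $x_{j,l}=\frac{2\pi}k(j+l/q)$ for $1\le j<k$ and $0\le l<q$. Write $\mu=u+kv$ with $1\le u<k$ and $0\le v<q$. Then

$$
e^{\mathrm i\mu x_{j,l}}=e^{2\pi\mathrm iuj/k}\,e^{2\pi\mathrm iul/(kq)}\,e^{2\pi\mathrm ivl/q}.
$$

A unitary Fourier transform in the index $v$ makes $V$ block diagonal in $l$. Up to a diagonal unitary factor, every block equals $\sqrt q\,F$, where $F=(e^{2\pi\mathrm iuj/k})_{1\le u,j<k}$.

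Let $\mathbf 1$ be the all-ones vector of length $k-1$. The matrix $F^\dagger F=kI-\mathbf 1\mathbf 1^\dagger$ has the eigenvalue $k$ with multiplicity $k-2$ and the eigenvalue $1$ once. Hence $\kappa=\sqrt k$. With equal weights, these nodes have $\rho_0=\|V^{-1}\|_F^2=(k-2)/k+1=2-2/k$.

Finally, if $k\log_2k\le q=O(k\log k)$, then $r$ is of order $k^2\log k$. Thus $\sqrt k$ is of order $(r/\log r)^{1/4}$. ∎
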